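\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ul}{\underline}
\newcommand{\curr}{\mathit{curr}}
\newcommand{\ifl}{\mathit{ifl}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\wrap}{\mathsf{wrap}}
\newcommand{\cp}{\mathsf{copy}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\lf}{{\lhd}}
\newcommand{\rt}{{\rhd}}

\title{Remembering Just Enough:\\ Streaming Transducers over Ordered and Structured Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Praveen gave a Myhill--Nerode theorem, under origin semantics, for streaming transducers that compare data values for equality. He left open both ordered data and minimization.

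We give a characterization for every oligomorphic data domain. For ordered data, four conditions like Praveen's suffice, and this covers the full model of streaming data string transducers of Alur and \v{C}ern\'y. In general a fifth condition is needed: the values to be remembered can be chosen online. We show that it cannot be dropped, even for a homogeneous structure with finitely many relations.

The characterization determines the least number of registers. With that many registers, $(4N-3)B$ word variables are enough, where $N$ bounds the number of ways a prefix can appear in the output and $B$ bounds the number of blocks in which it appears. This bound is optimal for all $N$ and $B$. We also determine the exact trade-off between registers and variables, and compute transducers that minimize them.
\end{abstract}

\section{Introduction}

A streaming transducer reads its input once and assembles its output in word variables, whose contents it may concatenate but not duplicate. Alur and \v{C}ern\'y \cite{AC11} introduced Streaming Data String Transducers (SDSTs) to verify list processing programs. The list items come from an infinite linear order, and registers hold items for later comparison. The order is what allows insertion into a sorted list, or partition around a pivot.

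A machine independent characterization describes the functions computed by such devices without mentioning a device. For finite alphabets, Boja\'nczyk \cite{Boj14} obtained one using origin semantics, where each output position records the input position that created it. Praveen \cite{Pra20} extended this to Streaming String Register Transducers (SSRTs), the SDSTs that test only equality. He proved that a transduction is implemented by an SSRT iff it is invariant under permutations, is without data peeking, has linear blow up, and induces an equivalence of finite index on prefixes. His proofs repeatedly exchange a value with a fresh one, which an order does not allow. He asked about ordered data, about minimal transducers, and about the use of nominal techniques. We address these three questions, always under origin semantics.

\paragraph*{Contributions}
We characterize SSRTs over every oligomorphic data domain, for each number of registers (Theorem~\ref{thm:main}). Besides four conditions like those above, the characterization asks that a bounded set of values to remember can be chosen while the input is read. This fifth condition is automatic for domains with least supports, such as the rational order. So we obtain a four-condition characterization of all SDSTs (Theorem~\ref{thm:order}). One might hope that four conditions suffice for every homogeneous structure with finitely many relations. They do not, even if each prefix, taken separately, needs only three of its values (Theorem~\ref{thm:counter}).

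Our transducer has $(4N-3)B$ word variables, where $N$ and $B$ are defined from the transduction alone. The construction in \cite{Pra20} declares at least $B^2+B$ variables for every sequence of at most $M+1$ suffix classes, where $M\ge N$ is the number of these classes. We prove that $(4N-3)B$ is the exact worst case (Theorem~\ref{thm:lower}).

For an individual transduction, the least number of variables can be attained with at most one register more than the minimum, and this extra register is sometimes needed. If the final output may only concatenate variables, both minima are attained together. These transducers are computable (Theorem~\ref{thm:min}).

\paragraph*{Related Works}
Myhill--Nerode theorems for register automata appear in \cite{FK03,BLP10}; the second treats ordered data and introduces memorable values. Boja\'nczyk, Klin and Lasota \cite{BKL14} developed automata theory over general data domains, and we use their notions of orbit and support. Factored outputs come from \cite{Boj14}. The two ways in which a value can matter to a transduction were identified in \cite{Pra20}, where the optimal number of registers for the equality domain is also implicit. Our forest of possible outputs is a version of the dependency trees of \cite{Pra20}. Related forests are used to remove copying in \cite{AFT12,CD22}. What we add to this technique is the exact count and the matching lower bound.

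Over finite alphabets, the number of variables has been studied for nondeterministic transducers in \cite{BGMP16,BDGP17}. Filiot, Jecker, L\"oding and Winter \cite{FJLW23} decide variable minimization up to a given delay between origins. Theirs is the closest precedent for the decidability part of Theorem~\ref{thm:min}, which is new in treating data and both resources together. Bianchini and Puppis \cite{BP26} give general criteria for the existence of algebraically minimal streaming transducers. Without origins, a Nerode-style characterization over finite alphabets is conjectured in \cite{BLSY26}.

The main text contains the definitions and the proofs of the characterization from a few lemmas. The remaining proofs are in the appendices.

\section{Preliminaries}

A \emph{data domain} is a countably infinite set $D$ with a group $G$ of permutations that is \emph{oligomorphic}: it has finitely many orbits on $D^n$ for every $n$. For finite $R\subseteq D$, let $G_R$ be the subgroup fixing each element of $R$. It is also oligomorphic. The \emph{equality domain} has all permutations. The \emph{ordered domain} is $\mathbb{Q}$ with the increasing bijections.

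A countable structure is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism. An infinite homogeneous structure with finitely many relations, together with its automorphism group, is a data domain whose orbits are defined by quantifier-free formulas. We call it \emph{effective} if one can decide which finite structures embed in it. The equality and ordered domains are effective.

A domain has \emph{least supports} if, whenever a subgroup $H\le G$ contains $G_R$ for some finite $R$, there is a least such $R$. The equality and ordered domains have least supports \cite{BKL14}. (It is shown there that every element of a nominal set has a least finite support; apply this to the coset $H$ in $G/H$.)

Fix finite alphabets $\Sigma,\Gamma$. Inputs are words over $\Sigma\times D$. A \emph{triple} $(\gamma,d,o)$ consists of a letter of $\Gamma$, a value in $D$ and a positive integer, its \emph{origin}. A \emph{transduction} $f$ maps each input $w$ to a word of triples with origins at most $|w|$, or to $\bot$ (undefined). The group acts on words through their values, and fixes $\bot$. As in \cite{Pra20}, we say that $f$
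\begin{itemize}
\item is \emph{invariant} if $f(\pi w)=\pi f(w)$ for all $w$ and all $\pi\in G$;
\item is \emph{without data peeking} if, for each $(\gamma,d,o)$ in $f(w)$, the value $d$ occurs among the first $o$ letters of $w$;
\item has \emph{linear blow up} if, for some $K$, no output has more than $K$ triples with the same origin.
\end{itemize}

\paragraph*{Streaming String Register Transducers}
An SSRT has finitely many states, finitely many \emph{registers}, each empty or holding a value, and a finite set $X$ of \emph{variables}, each holding a word of triples. It starts in a fixed state with all registers and variables empty. An \emph{expression} is a word of variables and pairs $(\gamma,y)$, where $y$ is a register or the symbol $\curr$. At input position $n$, such a pair writes the triple $(\gamma,d,n)$, where $d$ is the content of $y$, or the value at position $n$ if $y=\curr$. Empty registers may not be written out.

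Suppose the registers hold the tuple $\bar c$ and the next letter is $(\sigma,d)$. The state, the letter $\sigma$ and the orbit of $(\bar c,d)$ determine the next state and two simultaneous updates. Each register receives $d$ or an entry of $\bar c$, or is emptied. Each variable receives the value of an expression, evaluated with the old contents. No variable occurs twice in these expressions taken together.

Each state has an \emph{output expression} without repeated variables, or $\bot$. Evaluating it after the last update gives the output. The SSRT is \emph{plain} if its output expressions contain only variables.

Over the equality domain this is the model of \cite{Pra20}, and over the ordered domain it is the SDST model of \cite{AC11}. Those papers only compare $d$ with the registers, and \cite{Pra20} has no assignments between registers. This changes neither the number of registers nor that of variables, since the state can record the orbit of $\bar c$ and a pointer from each simulated register to an actual one.

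\begin{example}\label{ex:pivot}
Over the ordered domain, take the first value as a pivot. Output the letters with smaller values, followed by all the other letters, each with its own position as origin. One register and two variables implement this.
\end{example}

Section~\ref{sec:def} states the characterization. Sections~\ref{sec:reverse} and~\ref{sec:forward} prove its two directions. Section~\ref{sec:min} treats minimization, and Section~\ref{sec:limits} shows that the characterization is sharp.

\section{What a Prefix Passes on to Its Suffixes}\label{sec:def}

We first separate the part of an output created by a prefix from the part created by the suffix. Let $z$ be a word of triples and placeholders $\rt$, and let $n\ge0$. Maximal factors are always understood to be nonempty.
\begin{itemize}
\item $z^{\le n}$ is obtained by replacing each maximal factor made of $\rt$'s and triples of origin greater than $n$ with a single $\rt$.
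\item $z^{>n}$ is obtained by replacing each maximal factor made of triples of origin at most $n$ with a placeholder $\lf$, and subtracting $n$ from the remaining origins.
\end{itemize}
A \emph{block} is a maximal factor without $\rt$. We recover $z$ from $z^{>n}$ by restoring the origins and replacing the $i$th $\lf$ with the $i$th block of $z^{\le n}$. Hence
\begin{equation}\label{eq:glue}
z=y\quad\text{iff}\quad z^{\le n}=y^{\le n}\ \text{ and }\ z^{>n}=y^{>n}.
\end{equation}
Both operations fix $\bot$. The \emph{factored outputs} are
\[
f(u\mid\ul w)=f(uw)^{\le|u|}\qquad\text{and}\qquad f(\ul u\mid w)=f(uw)^{>|u|}.
\]

\begin{definition}
The \emph{views} of $u$ are the words $f(u\mid\ul w)$ other than $\bot$, as $w$ ranges over all inputs. Let $N(f)$ be the supremum of the number of views of an input, and $B(f)$ the supremum of the number of blocks of a view.
\end{definition}

In Example~\ref{ex:pivot}, let $z_1,z_2$ be the two lists built from a nonempty prefix. Its views are $z_1z_2$, $z_1\rt z_2$, $z_1z_2\rt$ and $z_1\rt z_2\rt$. So $N(f)=4$ and $B(f)=2$.

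Two prefixes behave alike if they transform every suffix in the same way, and distinguish the same pairs of suffixes.

\begin{definition}
We write $u\approx u'$ if for all $w,w'$,
\begin{itemize}
\item $f(\ul u\mid w)=f(\ul{u'}\mid w)$, and
\item $f(u\mid\ul w)=f(u\mid\ul{w'})$ iff $f(u'\mid\ul w)=f(u'\mid\ul{w'})$.
\end{itemize}
We write $[u]$ for the $\approx$-class of $u$, and $u\equiv_f u'$ if $u\approx\pi u'$ for some $\pi\in G$.
\end{definition}

If $f$ is invariant, then $G$ permutes the $\approx$-classes, so $\equiv_f$ is an equivalence. Over the equality domain it is coarser than the relation in \cite{Pra20}, which also compares the types and the order of the influencing values.

Next we say what must be remembered. Over a general domain there need not be a canonical set of important values. We therefore ask whether a set of values is enough, and not whether a single value is needed.

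\begin{definition}
A finite set $R\subseteq D$ is \emph{sufficient} for $u$ if for all $w$ and all $\pi\in G_R$:
\begin{enumerate}
\item[(S1)] $f(\ul u\mid\pi w)=\pi f(\ul u\mid w)$;
\item[(S2)] $f(u\mid\ul{\pi w})=f(u\mid\ul w)$;
\item[(S3)] if $(\gamma,d,i)$ occurs in $f(\ul u\mid w)$, then $d$ is in $R$ or among the first $i$ letters of $w$.
\end{enumerate}
A \emph{memory of width $r$} assigns to each input $u$ a sufficient set $m(u)$ of at most $r$ values, such that $m(\epsilon)=\emptyset$ and $m(u\,(\sigma,d))\subseteq m(u)\cup\{d\}$.
\end{definition}

Conditions (S1) and (S2) play the roles of the memorable and vulnerable values of \cite{Pra20}. A memory is not required to be invariant, computable or finite state. In Example~\ref{ex:pivot}, keeping the pivot is a memory of width one.

\begin{lemma}\label{lem:basic}
Let $f$ be invariant and without data peeking.
\begin{enumerate}
\item[(a)] If $u\approx u'$, then $ua\approx u'a$ for every input letter $a$.
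\item[(b)] Whether $R$ is sufficient for $u$ depends only on $[u]$. If it is, then $\pi u\approx u$ for all $\pi\in G_R$.
\item[(c)] If $R$ is sufficient for $u$, then $R\cup\{d\}$ is sufficient for $u\,(\sigma,d)$. The set of all values of $u$ is sufficient for $u$.
\item[(d)] If $f$ has linear blow up and $\equiv_f$ has finite index, then $N(f)$ and $B(f)$ are finite.
\end{enumerate}
\end{lemma}

We can now state the main result.

\begin{theorem}\label{thm:main}
Over any data domain, a transduction $f$ is implemented by an SSRT with $r$ registers iff
\begin{enumerate}
\item $f$ is invariant,
\item $f$ is without data peeking,
\item $f$ has linear blow up,
\item $\equiv_f$ has finite index, and
\item $f$ has a memory of width $r$.
\end{enumerate}
In that case, unless $f$ is nowhere defined, it is implemented by a plain SSRT with $r$ registers and $(4N(f)-3)B(f)$ variables.
\end{theorem}

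\begin{theorem}\label{thm:order}
Suppose the domain has least supports, as the ordered domain does. Then $f$ is implemented by an SSRT iff it satisfies conditions 1--4. In that case each $u$ has a least sufficient set $\ifl(u)$, and the least number of registers is $\max_u|\ifl(u)|$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{thm:main}. Assume 1--4. The permutations that satisfy (S1) and (S2) for $u$ and all $w$ form a subgroup $H_u$. A set $R$ is sufficient for $u$ iff $G_R\le H_u$ and $R$ contains the values demanded by (S3). Some sufficient set exists by Lemma~\ref{lem:basic}(c). So least supports give a least one, $\ifl(u)$.

By Lemma~\ref{lem:basic}(c), $\ifl(\epsilon)=\emptyset$ and $\ifl(u\,(\sigma,d))\subseteq\ifl(u)\cup\{d\}$. By Lemma~\ref{lem:basic}(b) and invariance, $|\ifl(u)|$ is constant on each class of $\equiv_f$, so it is bounded. Thus $\ifl$ is a memory. Every memory $m$ has $m(u)\supseteq\ifl(u)$, so Theorem~\ref{thm:main} gives the rest.
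\end{proof}

This covers SDSTs over any infinite linear order, dense or not. A transduction computed by an SDST does not peek, and it commutes with order isomorphisms between finite sets of values. Every finite order type occurs in every infinite linear order. So any transduction with these two properties transfers uniquely to $\mathbb{Q}$, and an SDST implements it iff it implements the transferred one.

\section{Building an SSRT from a Memory and a Store}\label{sec:reverse}

We prove the reverse direction of Theorem~\ref{thm:main} in two steps. First we decide which words to keep, allowing the choice to depend on the entire prefix. Then we show that any such choice can be made with finitely many states, at no cost in registers or variables.

\begin{definition}
A \emph{store of width $k$} assigns to each input $u$ a $k$-tuple $t(u)$ of words of triples, with $t(\epsilon)=(\epsilon,\dots,\epsilon)$, together with decompositions of the following two kinds.
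\begin{enumerate}
\item[(T1)] Each component of $t(ua)$ is a concatenation of components of $t(u)$ and triples of origin $|ua|$. No component of $t(u)$ is used twice in total.
\item[(T2)] If $f(u)\neq\bot$, then $f(u)$ is a concatenation of components of $t(u)$ and triples of origin $|u|$. No component is used twice.
\end{enumerate}
The store is \emph{plain} if (T2) uses only components. It \emph{fits} a memory $m$ if the value of each triple added in (T2) is in $m(u)$ or is the last value of $u$.
\end{definition}

A plain store fits every memory. To build one, arrange the views of $u$ in a forest that records at which position two of them became different. A stretch without branching then needs only $2B$ words, however long it is.

\begin{lemma}\label{lem:store}
If $N=N(f)\ge1$ and $B=B(f)$ are finite, then $f$ has a plain store of width $(4N-3)B$.
\end{lemma}

For the second step, the state records in which ways the current variables can be arranged into each view. This is a finite amount of information, and it can be updated without inspecting the contents of the variables.

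\begin{lemma}\label{lem:compile}
Let $f$ satisfy conditions 1--4. Suppose it has a memory of width $r$ and a store of width $k$ that fits it. Then $f$ is implemented by an SSRT with $r$ registers and $k$ variables, which is plain if the store is.
\end{lemma}

\begin{proof}[Proof of the reverse direction of Theorem~\ref{thm:main}]
A nowhere defined transduction needs no registers or variables. Otherwise $N(f)\ge1$, and $N(f),B(f)$ are finite by Lemma~\ref{lem:basic}(d). Apply Lemma~\ref{lem:compile} to the given memory and the store of Lemma~\ref{lem:store}.
\end{proof}

\section{What Every SSRT Provides}\label{sec:forward}

Once a prefix has been read, the rest of a run depends only on the state and the registers, and it can rearrange the variables but not split them. This gives the following lemma.

\begin{lemma}\label{lem:forward}
Suppose an SSRT implements $f$. Then $\equiv_f$ has finite index. The sets of values in its registers form a memory, and the contents of its variables form a store that fits this memory. The store is plain if the SSRT is.
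\end{lemma}

\begin{proof}[Proof of the forward direction of Theorem~\ref{thm:main}]
Transitions depend only on orbits, so $f$ is invariant. Registers hold only values already read, so $f$ does not peek. Boundedly many triples are written at each position and none is duplicated, so $f$ has linear blow up. Lemma~\ref{lem:forward} gives conditions 4 and 5.
\end{proof}

\section{Minimal Transducers}\label{sec:min}

Lemma~\ref{lem:compile} can combine the memory of one transducer with the store of another. This is why the two resources are almost independent.

\begin{theorem}\label{thm:min}
Let $f$ be implemented by an SSRT. Let $\rho$ be the least number of registers and $\kappa$ the least number of variables among its implementations. Let $\kappa'$ be the least number of variables among its plain implementations.
\begin{enumerate}
\item[(a)] Some plain implementation has $\rho$ registers and $\kappa'$ variables.
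\item[(b)] Some implementation has $\rho+1$ registers and $\kappa$ variables. In general, $\rho+1$ cannot be replaced by $\rho$.
\item[(c)] Over an effective domain, given an SSRT for $f$ and numbers $r,k$, one can decide whether $f$ has an implementation with $r$ registers and $k$ variables, and whether it has a plain one. The numbers $\rho,\kappa,\kappa'$ and the transducers in (a) and (b) are computable.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a) and (b)]
By Lemma~\ref{lem:forward}, $f$ has a memory $m$ of width $\rho$, a store of width $\kappa$ and a plain store of width $\kappa'$. Lemma~\ref{lem:compile} gives (a).

For (b), put $m'(\epsilon)=\emptyset$ and $m'(ua)=m(u)\cup m(ua)$. If $a$ carries the value $d$, then $m'(ua)\subseteq m(u)\cup\{d\}\subseteq m'(u)\cup\{d\}$. Supersets of sufficient sets are sufficient, so $m'$ is a memory of width $\rho+1$. By (S3), every triple of origin $|ua|$ in $f(ua)$ has its value in $m(u)\cup\{d\}$. Hence every store fits $m'$, and Lemma~\ref{lem:compile} applies.

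To see that the extra register can be needed, map an input with values $d_1,\dots,d_n$ to $(\gamma,d_{n-1},n)$, or to $\epsilon$ if $n<2$. One register and one variable implement this, as do two registers and no variable. By (S3), the last value read must be in a register. So $\rho=1$ and $\kappa=0$. With one register and no variable, the output expression has no access to $d_{n-1}$ when it differs from $d_n$.
\end{proof}

Part (c) is proved in Appendix~\ref{app:min}.

\section{Why the Characterization Cannot Be Tightened}\label{sec:limits}

The bound on variables in Theorem~\ref{thm:main} is attained for all values of the parameters. Additional states or registers do not help.

\begin{theorem}\label{thm:lower}
Over any data domain and for all $N,B\ge1$, there is a transduction $f$ with $N(f)=N$ and $B(f)=B$ that is implemented by an SSRT without registers, and for which every SSRT needs at least $(4N-3)B$ variables.
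\end{theorem}

The difficulty is that a transducer may keep spare copies of a word in order to merge it with different neighbours. The proof first drives the number of useful copies to its minimum. After that, any further merge of this kind can be punished.

Condition 5 cannot be omitted. Nor can it be replaced by a bound that holds for each prefix separately.

\begin{theorem}\label{thm:counter}
There is a homogeneous structure with finitely many relations, and a total transduction $f$ over it, such that $f$ satisfies conditions 1--4, every input has a sufficient set consisting of at most three of its own values, and no SSRT implements $f$.
\end{theorem}

The data values are intervals, and closed walks through overlapping intervals have a sign. The sign of an unfinished walk is meaningful only relative to an interval that meets both its ends. The input supplies such an interval in advance, but hides it among many others. Both theorems are proved in Appendix~\ref{app:limits}.

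\section{Future Work}

Our minimization procedure is an exhaustive search, and we have not determined the complexity of the problem. We have not considered the trade-off with the number of states. It would be useful to know a structural description of the data domains over which condition 5 always follows from the others. Logical and two-way descriptions of SSRTs, also asked for in \cite{Pra20}, are not addressed here; for single-use registers see \cite{BS20}.

\appendix

\section{Basic Facts and Proofs for Section~\ref{sec:def}}

For an input letter $a$, put $f(\ul u\mid a\mid\ul w)=f(ua\mid\ul w)^{>|u|}$. Since $f(ua\mid\ul w)^{\le|u|}=f(u\mid\ul{aw})$, equation \eqref{eq:glue} gives
\begin{equation}\label{eq:step}
f(ua\mid\ul w)=f(ua\mid\ul{w'})\quad\text{iff}\quad
\begin{cases}
f(u\mid\ul{aw})=f(u\mid\ul{aw'})\ \text{ and}\\
f(\ul u\mid a\mid\ul w)=f(\ul u\mid a\mid\ul{w'}).
\end{cases}
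\end{equation}
Both $f(\ul u\mid a\mid\ul w)$ and $f(\ul{ua}\mid w)$ are obtained from $f(\ul u\mid aw)$ by collapsing factors according to their origins and shifting origins. These operations do not depend on $u$, and they commute with $G$.

We also need a symbolic form of the two collapses. A \emph{pattern} is a word over $X\cup\{\rt\}$ with no repeated variable and no two adjacent $\rt$'s. For $|X|=k$ the number $P(k)$ of patterns is finite.

Let $\bar x$ assign to the variables words with origins at most $n$, and let $E$ be the set of variables assigned $\epsilon$. Let $e$ be a word of distinct variables, $\rt$'s and triples of origin greater than $n$. Write $e[\bar x]$ for the result of substituting $\bar x$ in $e$. After deleting the variables of $E$ from $e$, define two words.
\begin{itemize}
\item The pattern $e^{\old}$ is obtained by replacing each maximal factor without variables with $\rt$.
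\item The word $e^{\new}$ is obtained by replacing each maximal factor of variables with $\lf$, and subtracting $n$ from the origins.
\end{itemize}
They depend on $\bar x$ only through $E$, and
\begin{equation}\label{eq:sym}
e[\bar x]^{\le n}=e^{\old}[\bar x],\qquad e[\bar x]^{>n}=e^{\new}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) This follows from \eqref{eq:step} and the remark after it.

(b) Conditions (S1) and (S3) mention only $f(\ul u\mid\cdot)$, and (S2) only equalities between values of $f(u\mid\ul{\,\cdot\,})$. So they depend only on $[u]$. If $R$ is sufficient and $\pi\in G_R$, then invariance, (S1) and (S2) give
\[
f(\ul{\pi u}\mid w)=\pi f(\ul u\mid\pi^{-1}w)=f(\ul u\mid w),\qquad
f(\pi u\mid\ul w)=\pi f(u\mid\ul{\pi^{-1}w})=\pi f(u\mid\ul w).
\]
Hence $\pi u\approx u$.

(c) Let $a=(\sigma,d)$ and let $\pi$ fix $R\cup\{d\}$ pointwise, so that $\pi(aw)=a\,\pi w$. By (S1), $f(\ul u\mid a\,\pi w)=\pi f(\ul u\mid aw)$. Collapsing this in the two ways gives (S1) for $ua$, and also
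\[
f(\ul u\mid a\mid\ul{\pi w})=\pi f(\ul u\mid a\mid\ul w)=f(\ul u\mid a\mid\ul w).
\]
The last equality holds because, by (S3), all values in this word lie in $R\cup\{d\}$. Together with (S2) for $u$ and \eqref{eq:step}, this gives (S2) for $ua$. A triple of origin $i$ in $f(\ul{ua}\mid w)$ has origin $i+1$ in $f(\ul u\mid aw)$, which gives (S3). Finally, $\emptyset$ is sufficient for $\epsilon$ by invariance and the absence of peeking. The second claim follows by induction.

(d) A view of $u$ has at most $K|u|$ triples, all with values from $u$ and origins at most $|u|$. It has no two adjacent $\rt$'s. So $u$ has finitely many views. Their number is determined by $[u]$, since $f(u\mid\ul w)=\bot$ iff $f(\ul u\mid w)=\bot$. The number of blocks of $f(u\mid\ul w)$ is the number of $\lf$'s in $f(\ul u\mid w)$. So the number of views and the largest number of blocks are constant on each of the finitely many classes of $\equiv_f$.
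\end{proof}

\section{Proofs for Section~\ref{sec:reverse}}

\begin{proof}[Proof of Lemma~\ref{lem:store}]
Let $|u|=n$. Define a forest $F(u)$ with levels $0,\dots,n$. Its nodes at level $i$ are the words $f(uw)^{\le i}$, for all $w$ with $f(uw)\ne\bot$. The parent of a node $z$ at level $i+1$ is $z^{\le i}$. Every node above the last level has a child, so the leaves are exactly the views of $u$. Every node is a view of a prefix of $u$, so it has at most $B$ blocks.

Cut all edges from a node with two or more children to those children. We call the remaining paths \emph{segments}. The \emph{base} of a segment is $0$ if it contains a root, and otherwise the level of the parent of its first node. The \emph{pieces} of a segment with base $i$ and last node $z$ are the maximal factors of $z$ made of triples of origin greater than $i$. Let $t(u)$ list the pieces of all segments, with multiplicity, padded with empty words. Note that $F(\epsilon)$ has no pieces.

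\emph{Width.} A segment containing a root has at most $B$ pieces. In any other segment, the pieces are what remains of the at most $B$ blocks of $z$ after removing the at most $B$ blocks of $z^{\le i}$. So there are at most $2B$. Suppose $F(u)$ has $\ell\le N$ leaves and $h\ge1$ roots. It has at most $\ell-h$ branching nodes, and hence at most $2\ell-h$ segments. The number of pieces is at most
\[
hB+(2\ell-2h)\cdot2B=(4\ell-3h)B\le(4N-3)B.
\]

\emph{Condition (T2).} Suppose a segment has base $i$ and ends at level $j$. Let $y$ be its last node or a descendant of it. That last node is $y^{\le j}$. Therefore:
\begin{equation}\label{eq:pieces}
\text{its pieces are the maximal factors of $y$ made of triples with origins in $(i,j]$.}
\end{equation}
If $f(u)\neq\bot$, then $f(u)=f(u\mid\ul\epsilon)$ is a leaf. The intervals $(i,j]$ of the segments on its path partition $(0,n]$. So $f(u)$ is a concatenation of their pieces, each used once.

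\emph{Condition (T1).} Levels $0,\dots,n$ of $F(ua)$ form a subforest of $F(u)$ closed under parents. Suppose a node of this subforest has exactly one child in $F(u)$. It has some child in $F(ua)$, so it has that child and no other. Hence every segment of $F(u)$ either is disjoint from $F(ua)$ or lies within a single segment of $F(ua)$.

Thus each segment of $F(ua)$ consists of zero or more consecutive segments of $F(u)$, possibly followed by a node at level $n+1$. By \eqref{eq:pieces}, its pieces are concatenations of the pieces of those segments and triples of origin $n+1$. No piece of $F(u)$ is used twice.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compile}]
Let $m$ be the memory, $t$ the store and $K$ the blow up constant. Index the components of $t$ by a set $X$ of $k$ variables.

\emph{Discarding useless words.} Call a component of $t(u)$ \emph{live} if it is a factor of a view of $u$. Replace all other components by $\epsilon$. We check that the result is still a store. The components used in (T2) are factors of $f(u\mid\ul\epsilon)$, so they are live. Suppose a component of $t(ua)$ is a factor of $f(ua\mid\ul w)$, where $a=(\sigma,d)$. The components of $t(u)$ used in it are then factors of $f(u\mid\ul{aw})$, so they are live too. Moreover, it uses at most $K$ triples of origin $|ua|$, and by (S3) their values lie in $m(u)\cup\{d\}$.

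\emph{Situations and moves.} A \emph{situation} is a tuple $(u,\bar c,\bar x)$. Here $\bar c$ is a content of $r$ registers whose set of values is sufficient for $u$, and $\bar x$ assigns words with origins at most $|u|$ to the variables.

A \emph{move} consists of a register update, a variable update, and an output expression or $\bot$, as in an SSRT. We allow at most $K$ pairs $(\gamma,y)$ in each expression. If $t$ is plain, we allow none in the output expression. So there are finitely many moves. A move is \emph{legal} in a situation on the letter $a$ if it writes out no empty register, it leads to a situation $(ua,\bar c',\bar x')$, and its output evaluates to $f(ua)$.

List $m(u)$ in a register tuple $\bar c(u)$, and let $s(u)=(u,\bar c(u),t(u))$. For all $u$ and $a$, some legal move leads from $s(u)$ to $s(ua)$. This follows from the definition of a memory, the previous step, and the assumption that $t$ fits $m$.

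\emph{Profiles.} The \emph{profile} of a situation $(u,\bar c,\bar x)$ is $([u],\bar c,E,\Lambda)$, where $E$ is the set of empty variables and
\[
\Lambda(w)=\{\,p : p\text{ is a pattern and }p[\bar x]=f(u\mid\ul w)\,\}.
\]
The situation $(\pi u,\pi\bar c,\pi\bar x)$ has profile $([\pi u],\pi\bar c,E,\Lambda\circ\pi^{-1})$. So $G$ acts on profiles. We establish three facts.

(i) \emph{There are finitely many orbits of profiles.} The classes $[u]$ form finitely many orbits, by condition 4. Each class $[u]$ is fixed by the permutations that fix the values of $u$, and these have finitely many orbits on register tuples. So the pairs $([u],\bar c)$ form a finite number $\Theta$ of orbits. Now $\Lambda(w)$ depends only on $f(u\mid\ul w)$. The partition of the suffixes $w$ by this value depends only on $[u]$ and has at most $N(f)+1$ parts. So the number of orbits of profiles is at most
\begin{equation}\label{eq:count}
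\Theta\cdot2^k\cdot2^{P(k)(N(f)+1)}.
\end{equation}

(ii) \emph{Two profiles in the same orbit with the same register tuple are equal.} A permutation that fixes $\bar c$ fixes $[u]$ by Lemma~\ref{lem:basic}(b), and it fixes $\Lambda$ by (S2).

(iii) \emph{The profile, the letter $a$ and the move determine whether the move is legal and, if so, the next profile.} They determine $[ua]$ by Lemma~\ref{lem:basic}(a). They clearly determine $\bar c'$ and the new set of empty variables. By Lemma~\ref{lem:basic}(b), they determine whether the values of $\bar c'$ are sufficient for $ua$.

Next take a pattern $p$. Replace each variable in $p$ by its update expression, and each pair by the triple that it writes. The resulting word $e$ has no repeated variable, and $p[\bar x']=e[\bar x]$. By \eqref{eq:glue} and \eqref{eq:sym},
\[
p[\bar x']=f(ua\mid\ul w)\quad\text{iff}\quad e^{\old}\in\Lambda(aw)\ \text{ and }\ e^{\new}=f(\ul u\mid a\mid\ul w).
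\]
The right side depends only on the profile, $a$, the move, $p$ and $w$. This determines the new $\Lambda$. The same argument, with $w=\epsilon$ and the output expression in place of $p$, determines whether the output is $f(ua)$. Whether $f(ua)=\bot$ is determined by $[ua]$. This proves (iii).

\emph{The transducer.} Let $W$ be the union of the orbits of the profiles of all $s(u)$. By invariance, applying $\pi$ to a situation and a letter preserves the legality of a move, and applies $\pi$ to its result. So from each profile in $W$, on each letter, some legal move leads into $W$.

A state is a pair $(q,O)$, where $q\subseteq W$ is an orbit and $O$ is an output expression allowed in a move, or $\bot$. The output of this state is $O$. The initial state consists of the orbit of the profile of $s(\epsilon)$, and $f(\epsilon)\in\{\epsilon,\bot\}$.

For each $q$, each $\sigma$ and each orbit of tuples $(\bar c,d)$, choose a representative $(\bar c,d)$. If no profile in $q$ has register tuple $\bar c$, the transition will never be used. Otherwise there is exactly one such profile, by (ii). Choose a move that is legal for it on $(\sigma,d)$ and leads into $W$. The transition performs the updates of this move. Its target consists of the orbit of the resulting profile and the output of the move.

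For any other member $(\pi\bar c,\pi d)$ of the orbit, the unique matching profile in $q$ is the image under $\pi$ of the chosen one. So the same move is legal there and leads to the same orbit. By (iii) and induction on $u$, after reading $u$ the transducer is in a situation whose profile lies in $q$, and $O$ evaluates to $f(u)$. The set of states is finite by (i).
\end{proof}

\section{Proofs for Sections~\ref{sec:forward} and~\ref{sec:min}}\label{app:min}

\begin{proof}[Proof of Lemma~\ref{lem:forward}]
Suppose that after $u$ the state is $q$, the registers hold $\bar c$, the variables hold $\bar x$, and $E$ is the set of empty variables. Let $w\ne\epsilon$. Compose the updates along $w$ with the final output expression. The result is $\bot$, or a word $e_w$ of distinct variables and triples of origin greater than $|u|$, with $f(uw)=e_w[\bar x]$. In the latter case, \eqref{eq:sym} gives
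\begin{equation}\label{eq:run}
f(u\mid\ul w)=e_w^{\old}[\bar x],\qquad f(\ul u\mid w)=e_w^{\new}.
\end{equation}
The words $e_w^{\old}$ and $e_w^{\new}$, and whether they are defined, depend only on $q,\bar c,E$ and $w$.

If $\pi$ fixes $\bar c$, then the runs on $w$ and $\pi w$ use the same transitions, so $e_{\pi w}=\pi e_w$. By \eqref{eq:run}, the values of $\bar c$ satisfy (S1) and (S2). They satisfy (S3), because a value written while reading $w$ comes from $\bar c$ or from the part of $w$ already read. For $w=\epsilon$ all three conditions are trivial. So the registers form a memory. The claims about the store restate the definition of an SSRT.

Let the \emph{signature} of $u$ consist of $q$, the orbit of $\bar c$, the set $E$, whether $f(u)=\epsilon$, and the equalities that hold among $f(u)$ and the words $p[\bar x]$ for patterns $p$. There are finitely many signatures, and $u$ and $\pi u$ have the same one. By \eqref{eq:run}, and since $f(u\mid\ul\epsilon)=f(u)$, the signature and the tuple $\bar c$ together determine $[u]$. If $u$ and $u'$ have the same signature, some $\pi$ makes the register tuples of $u$ and $\pi u'$ equal. Then $u\approx\pi u'$, so $\equiv_f$ has finite index.
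\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}(c)]
Let the given transducer $S$ have $r_0$ registers and $k_0$ variables. A blow up constant $K$ can be read off its expressions. By \eqref{eq:run}, $N(f)\le P(k_0)+1$ and $B(f)\le k_0+1$.

Suppose $f$ has an implementation with $r$ registers and $k$ variables. By Lemma~\ref{lem:forward}, it then has one of the form built in Lemma~\ref{lem:compile}, which is plain if the first was. Its moves come from a computable finite set. Its number of states is at most the number of moves times \eqref{eq:count}. The signature of $u$ in $S$ and the registers of $S$ determine $[u]$. So $\Theta$ is at most the number of signatures of $S$ times the number of orbits of tuples of $r_0+r$ registers. All these bounds are computable. It remains to test finitely many candidates $S'$ for equivalence with $S$.

Run $S$ and $S'$ together, with register tuples $\bar c,\bar c'$ and variable contents $\bar x,\bar x'$. Record the two states, the orbit of $(\bar c,\bar c')$, the two sets of empty variables, and the set of pairs of patterns $(p,p')$ with $p[\bar x]=p'[\bar x']$. There are finitely many possible records.

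By \eqref{eq:glue} and \eqref{eq:sym}, two words $e[\bar x]$ and $e'[\bar x']$ formed in the next step are equal iff $e^{\old}[\bar x]=e'^{\,\old}[\bar x']$ and $e^{\new}=e'^{\,\new}$. So the record, the next letter $\sigma$ and the orbit of $(\bar c,\bar c',d)$ determine the next record and whether the next outputs agree. Every orbit that extends the orbit of $(\bar c,\bar c')$ is realized by some $d$. Hence we can compute the reachable records. We reject $S'$ if it ever writes out an empty register or disagrees with $S$, including on the empty input.

Finally, Theorem~\ref{thm:main} and the bounds on $N(f)$ and $B(f)$ give a computable $k$ that suffices with $\rho$ registers. So we can find $\rho$ by trying $r=0,\dots,r_0$. Parts (a) and (b) then let us find $\kappa'$, $\kappa$ and the corresponding transducers.
\end{proof}

\section{Proofs for Section~\ref{sec:limits}}\label{app:limits}

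\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{The transduction.} The letters of $\Sigma$ are instructions $\wrap_j$, $\cp_{i,j}$ and $\out_j$, for $1\le i,j\le N$. They act on $N$ \emph{slots}, each holding an increasing list of input positions, initially empty. The instruction $\wrap_j$ appends the current position to slot $j$. The instruction $\cp_{i,j}$ overwrites slot $j$ with slot $i$.

The output alphabet has a separator $\#$ and $B$ kinds of brackets. Write $\langle_h^o$, $\rangle_h^o$ and $\#^o$ for the triples with these letters, origin $o$, and the value at position $o$. A slot with list $o_1<\dots<o_s$ has $B$ \emph{strands}
\[
z_h=\langle_h^{o_s}\cdots\langle_h^{o_1}\ \rangle_h^{o_1}\cdots\rangle_h^{o_s}\qquad(1\le h\le B).
\]
The transduction $f$ is defined on inputs whose last instruction is some $\out_j$ and which contain no other $\out$. On such an input of length $n$, it outputs $\#^nz_1\#^n\cdots\#^nz_B\#^n$, using the strands of slot $j$.

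Clearly $f$ satisfies conditions 1--3, and the empty set is sufficient for every input. If $u$ contains no $\out$, each of its views comes from one slot. It is $\rt z_1\rt\cdots\rt z_B\rt$, or $\rt$ if the slot is empty. The class $[u]$ is determined by which slots are empty and which are equal. Inputs containing an $\out$ form two further classes, and they have at most one view, with one block. So Theorem~\ref{thm:main} applies with $r=0$, and $N(f)\le N$ and $B(f)\le B$. The lower bound below, compared with Theorem~\ref{thm:main}, forces equality in both.

\emph{A potential.} Fix an SSRT for $f$, and consider inputs without $\out$. Call a variable \emph{useful} after $u$ if its content is a nonempty factor of a strand of some slot. For $o\le|u|$, let $\phi_o(u)$ be the total number of occurrences of triples of origin $o$ in useful variables.

Every strand after $ua$ is a strand after $u$, possibly surrounded by two new triples. So every nonempty variable that goes into a useful variable was itself useful. Since variables are not duplicated, $\phi_o(uv)\le\phi_o(u)$ for all $v$. Moreover:
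\begin{quote}
$(*)$ Suppose a variable useful after $u$ contains triples of origins $o$ and $o'$, and after $uv$ no slot contains $o'$. Then $\phi_o(uv)<\phi_o(u)$.
\end{quote}
Indeed, that variable cannot have gone into a variable that is useful after $uv$.

\emph{The hard input.} Start with $\wrap_1$, at position $a_1=1$. For $j=1,\dots,N-1$, perform the following stage, at the start of which slot $j$ contains $a_j$.
\begin{enumerate}
\item Call a continuation \emph{$j$-admissible} if it has no $\out$, mentions only slots $j,\dots,N$, and ends with $a_j$ in slot $j$. Append a $j$-admissible continuation that minimizes $\phi_{a_j}$.
\item Append $\cp_{j,j+1}$. Then append $\wrap_j$, at a position we call $b_j$, and $\wrap_{j+1}$, at a position we call $a_{j+1}$.
\end{enumerate}
Let $u$ be the resulting input. Call the $2N-1$ positions $a_j$ and $b_j$ \emph{marked}. A list that contains a position also contains everything that preceded it when it was appended, and slot $j$ is not mentioned after stage $j$. So, after $u$, the marked positions in slot $j<N$ are exactly $a_1,\dots,a_j,b_j$. Those in slot $N$ are exactly $a_1,\dots,a_N$.

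Mark the $B$ opening brackets of origin $a_1$, and all $2B$ brackets of each other marked origin. This gives $(4N-3)B$ marked triples. Each of them occurs in $f(u\,\out_j)$ for some $j$. It must then occur in a variable after $u$ whose content is a factor of that output. This content has no $\#$, so the variable is useful. It remains to show that no useful variable contains two different marked triples.

Suppose one does. Both triples lie in one strand. If they have the same origin, they are a matching pair, and the variable also contains the opening bracket of origin $a_1$ between them. So in all cases it contains marked origins $o<o'$ from one slot. Then $o=a_j$ for some $j<N$, and there are two cases.
\begin{itemize}
\item If $o'=b_j$, let $v=\cp_{j+1,j}$.
\item Otherwise $o'$ is $a_i$ or $b_i$ with $i>j$. Let $v=\cp_{j,j+1}\cdots\cp_{j,N}$.
\end{itemize}
After $uv$, no slot contains $o'$, and slot $j$ contains $a_j$. So the part of $uv$ from the start of stage $j$ onwards is $j$-admissible. By $(*)$, $\phi_{a_j}(uv)<\phi_{a_j}(u)$. But $\phi_{a_j}(u)$ is at most the minimum attained in stage $j$, a contradiction.
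\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{The structure.} Consider finite sets of intervals $x$ with endpoints $x^-<x^+$. All endpoints are distinct and linearly ordered. The endpoints are partitioned into convex \emph{clusters}. Each interval is \emph{long} or \emph{short}. An endpoint of a long interval is alone in its cluster, and the endpoints of a short interval share a cluster. In addition, each pair of distinct intervals has an arbitrary symmetric label $s(x,y)\in\mathbb{Z}_2$. All this is described by finitely many unary and binary relations on the intervals.

This class is closed under substructures. It has amalgamation: amalgamate the orders of clusters, keeping new clusters distinct, then amalgamate the orders within shared clusters, and label new pairs arbitrarily. By Fra\"iss\'e's theorem \cite{Hod93}, there is a countable homogeneous structure $\mathbb{M}$ whose finite substructures are those of the class, and in which every extension within the class of a finite substructure is realized.

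Distinct intervals $x,y$ \emph{meet} if $x^-<y^+$ and $y^-<x^+$. A \emph{walk} is a nonempty sequence in which consecutive intervals meet. Its \emph{sign} is the sum of the labels of its consecutive pairs. Obtain $\mathbb{D}$ from $\mathbb{M}$ by forgetting $s$ and adding a ternary relation, which holds of three pairwise meeting intervals whose three labels sum to $1$. This is the classical passage from a graph to its two-graph, restricted to intervals that meet. Let $G$ be the automorphism group of $\mathbb{D}$.

We claim that $\mathbb{D}$ is homogeneous and that $G$ preserves the signs of closed walks. Let $g$ be an isomorphism between finite substructures of $\mathbb{D}$, with domain $V$. For meeting $x,y\in V$, put $\delta(x,y)=s(x,y)+s(gx,gy)$. Then $\delta$ sums to zero on triangles. Every longer cycle has a chord, because the two neighbours of its interval with the least right endpoint both contain that endpoint. By induction, $\delta$ sums to zero on every cycle. Hence there is $\chi:V\to\mathbb{Z}_2$ with $\delta(x,y)=\chi(x)+\chi(y)$ for all meeting $x,y$. In particular, $g$ preserves the signs of closed walks.

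Given $x\notin V$, choose $x'$ of the same kind (long or short), placed relative to $g(V)$ in the order and the clusters as $x$ is relative to $V$, and with $s(x',gy)=s(x,y)+\chi(y)$ for all $y\in V$. Extending $g$ by $x\mapsto x'$ preserves all relations of $\mathbb{D}$. A back-and-forth argument completes the proof of the claim.

\emph{The transduction.} Take $\Sigma$ to be a singleton. Let $L$ consist of the words $a_1\cdots a_n\,b_0\cdots b_\ell$, with $n\ge1$ and $\ell\ge0$, such that
\begin{itemize}
\item $a_1\cdots a_n$ is a walk of long intervals;
\item $b_0\cdots b_\ell$ is a walk of short intervals, with $a_1^-<b_0^-<a_n^+$;
\item $b_\ell=b_0$, and this closed walk has sign $0$.
\end{itemize}
For $w\in L$ with last value $d$, let $f(w)=(\gamma,d,|w|)$. For other $w$, let $f(w)=\epsilon$. The language $L$ is invariant, so conditions 1--3 hold. Put $L_u=\{w:uw\in L\}$. Directly from the definitions, $L_u$ determines $[u]$, and a set $R$ is sufficient for $u$ iff $G_R$ preserves $L_u$.

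If $u=\epsilon$ or $L_u=\emptyset$, the empty set is sufficient. If $u=a_1\cdots a_n$ is a walk of long intervals, then $L_u$ is determined by $(a_1,a_n)$, and $\{a_1,a_n\}$ is sufficient. In the remaining case, $u=a_1\cdots a_nb_0\cdots b_\ell$ satisfies the first two items. Then $L_u$ is determined by $b_0$, $b_\ell$ and the sign $\tau$ of $b_0\cdots b_\ell$. The automorphisms of $\mathbb{M}$ form an oligomorphic subgroup of $G$ that preserves all labels. So these data fall into finitely many orbits under it, and condition 4 holds.

In the last case we still need a small sufficient set. Let $i$ be least with $b_0^-<a_i^+$. Then $a_i^-<b_0^-$: for $i=1$ this is assumed, and otherwise $a_i^-<a_{i-1}^+<b_0^-$. So $a_i$ contains the whole cluster of $b_0$. Short intervals that meet share a cluster, so $a_i$ meets both $b_0$ and $b_\ell$. Now $w\in L_u$ iff $b_\ell w$ is a walk of short intervals ending in $b_0$, and the closed walk $b_0\,a_i\,b_\ell\,w$ has sign $\tau+s(b_0,a_i)+s(a_i,b_\ell)$. This property of $w$ is preserved by every automorphism that fixes $a_i,b_0,b_\ell$. So these three values are sufficient.

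\emph{There is no memory.} Suppose $m$ is a memory of width $r$. Call a sequence of intervals a \emph{chain} if their left endpoints increase, their right endpoints increase, and two of them meet exactly when they are consecutive. Choose a chain $a_1,\dots,a_{r+1}$ of long intervals. Some $a_i$ is not in $m(a_1\cdots a_{r+1})$. Choose a chain $b_0,\dots,b_{r+2}$ of short intervals, in a cluster that lies inside $a_i$ and outside every other $a_{i'}$. Let $u=a_1\cdots a_{r+1}b_0\cdots b_{r+2}$. Then $a_i\notin m(u)$, and $b_j\notin m(u)$ for some $j$ with $1\le j\le r+1$. Let $V$ be the set of values of $u$ other than $a_i$ and $b_j$, so that $m(u)\subseteq V$.

Choose short intervals $z,z'$ in the same cluster, each containing all the $b_h$, with
\[
s(z',b_h)=s(z,b_h)\ \text{ for }h<j,\qquad s(z',b_h)=s(z,b_h)+1\ \text{ for }h>j.
\]
Within $V$, the intervals $z$ and $z'$ meet only the $b_h$. So every triangle through $z$ in $V\cup\{z\}$ has the form $\{z,b_h,b_{h+1}\}$, with $h$ and $h+1$ on the same side of $j$. Replacing $z$ by $z'$ preserves the sum of its labels. By homogeneity, some $\pi\in G_V$ maps $z$ to $z'$.

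The closed walks $b_0\cdots b_{r+2}\,z\,b_0$ and $b_0\cdots b_{r+2}\,z'\,b_0$ have different signs. Hence exactly one of $zb_0$ and $\pi(zb_0)=z'b_0$ is in $L_u$. So $m(u)$ is not sufficient for $u$, a contradiction. By Theorem~\ref{thm:main}, no SSRT implements $f$.
\end{proof}

\end{document}
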